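\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\renewcommand{\qedsymbol}{{\bf q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bO}{\overline{O}}
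\newcommand{\ur}{\underline{r}}
\newcommand{\Ztr}{\BZ_{tr}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\dMgm}{\partial M_{gm}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the boundary motive of Hilbert--Blumenthal varieties:
a proof without realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a direct proof of Wildeshaus's theorem on the weights in the
boundary motive of Kuga--Sato families over Hilbert--Blumenthal varieties,
by identifying the slices of that motive with the homology of an explicit
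group. Neither realizations nor Hodge theory are used.
\end{abstract}

\bigskip
\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14G35
(11F41, 14C15, 14F42, 14M25)}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our aim is to simplify the proof of the main results of \cite{W}.
They concern the $r$-th power $A^r$ of the universal Abelian scheme over a
Hilbert--Blumenthal variety of dimension $g$, and the idempotent $e_{\ur}$
attached to a partition $\ur$ of $r$ into $g$ parts.
Wildeshaus shows that the \emph{boundary motive} $\dMgm(A^r)$ is
Dirichlet--Tate, that its factor $\dMgm(A^r)^{e_{\ur}}$ avoids the weights
$-r,\ldots,r-1$, and that this factor is zero unless all parts of $\ur$ are
equal. For $r \ge 1$, the existence of the \emph{interior motive} follows.
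\medskip

The idea is easiest to see for modular curves, the case treated by Scholl
\cite{Sch}. Near a cusp, $A$ is a Tate curve. Hence $A^r$ is there the
quotient of an open subset of the torus $T = \Gm^{r+1}$ by the group
$\Gamma = \BZ^r$. The motive of $T$ is $\bigoplus_p \Ex^p N \,(p)[p]$, where
$N$ is the lattice of cocharacters. One therefore expects the boundary motive
to be built from the pieces
\[
H_q \bigl( \Gamma , \Ex^p N_\BQ \bigr)(p)[p+q] \; ,
\]
which are pure of weight $q-p$. Scholl's projector cuts this homology down to
the kernel and the cokernel of the operator $x\,\partial/\partial y$ on binary
forms of degree $r$. These two lines contribute $\BQ(r+1)[r+1]$ and $\BQ[r]$,
of weights $-(r+1)$ and $r$, whence the gap. We shall prove that the
expectation is correct for every $g$. The only new feature is a group of units
inside $\Gamma$. By Dirichlet's theorem, it kills all but at most two of the
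$2^g$ lines which then occur.
\medskip

The proof in \cite{W} takes a longer way. The Dirichlet--Tate property is
deduced from \cite{W2}, which relies on the analytical invariance of
\cite{W1}, and so on Artin approximation. Weights of Artin--Tate motives are
then detected by the Hodge realization \cite{W4}; this uses the motivic
$t$-structure, and so the Beilinson--Soul\'e vanishing for number fields. Next,
the realization of the boundary motive is identified with boundary cohomology.
Finally, the Hodge structure on the latter is determined from \cite{BL}, the
degeneration theorem of \cite{BW}, and duality for mixed Hodge modules. Later
work \cite{W7} replaces the $t$-structure by finite dimensionality of Chow
motives of Abelian type, but still passes through realizations.

None of these tools is needed here. We keep from \cite{W} the setting, the basic
properties of motives, and Pink's toroidal compactifications \cite{P}. To these
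we add elementary toric geometry and a Koszul complex.
\medskip

Section~\ref{S2} establishes the formula suggested above for any variety whose
boundary is uniformized by torus embeddings (Theorem~\ref{Formula}). Its closest
predecessor is the main result of \cite{W2}. There, the contribution of a
Baily--Borel stratum to the boundary motive of a pure Shimura variety is
expressed as group cohomology with values in a motive, and an extension to
families is indicated. Our point is to ask only for the \emph{slices} of such a
formula. Each slice of the motive of a torus sits in a single degree. It is
therefore enough to have local comparisons with $T$ which agree up to homotopy,
and a straight line provides the homotopy. This makes the equivariant and
completed motives of \cite{W2} unnecessary, and it gives the functoriality
needed to apply $e_{\ur}$.

The slice filtration on Tate motives is due to Levine \cite{L1}. The sheaf by
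which we represent the boundary motive, and the use of cycles over Henselian
bases to study it, come from \cite{W1}; see \cite{L2,DDO} for related punctured
tubular neighbourhoods. The link between the Artin part of a motive and the
combinatorics of a toroidal boundary appears in \cite{AZ}.
\medskip

Section~\ref{S3} states the results on Hilbert--Blumenthal varieties, and
Section~\ref{S4} proves them. Two observations there are taken from \cite{W}:
the boundary strata are tori over Abelian number fields, and $e_{\ur}$ is a
linear combination of isogenies. The argument with units is the classical one
from the cohomology of the cusps \cite{BL,Ha}.
\medskip

{\bf Notation and conventions}: $k$ and $F$ are fields of characteristic zero.
We work in Voevodsky's category $DM_{gm}(k)_F$ of geometrical motives with
coefficients in $F$ \cite{V}. For $X$ separated and of finite type over $k$, let
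$\Ztr(X) \subset \Ztr^c(X)$ be the Nisnevich sheaves of finite and of
quasi-finite correspondences to $X$. Their motives are $\Mgm(X)$ and $\Mcgm(X)$,
and the motive of their quotient is $\dMgm(X)[1]$ \cite[Def.~2.1]{W1}. The
resulting exact triangle
\[
(\ast) \qquad
\dMgm(X) \longto \Mgm(X) \longto \Mcgm(X) \longto \dMgm(X)[1]
\]
is covariant for proper morphisms, and compatible with extension of $k$.

Weights refer to Bondarko's weight structure \cite{Bo}, with the signs of
\cite{W3}: the shift $[1]$ raises weights by one. The effective motives of weight
zero are the effective Chow motives. For smooth $X$, the weights of $\Mgm(X)$ are
$\le 0$, and those of $\Mcgm(X)$ are $\ge 0$ \cite[Thm.~1.13, Cor.~1.14]{W3}. A
motive $M$ is \emph{without weights $\alpha,\ldots,\beta$} if there is an exact
triangle $M' \to M \to M'' \to M'[1]$ with $M'$ of weights $<\alpha$ and $M''$ of
weights $>\beta$.

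\emph{Artin motives} are identified with finite-dimensional discrete Galois
representations over $F$. Their Tate twists generate the triangulated category of
\emph{Artin--Tate motives}. Allowing only representations with Abelian image, one
obtains the \emph{Dirichlet--Tate motives}. Both categories are closed under
direct factors \cite[Cor.~2.6]{W4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A formula for the slices of the boundary motive}
\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For Artin motives $B$ and $B'$, the group $\Hom(B(p),B'(p')[n])$ vanishes if
$p > p'$, and also if $p = p'$ and $n \ne 0$. As a formal consequence
(\cite[Sect.~1]{L1}, \cite[Prop.~1.8, 1.9]{W4}), every Artin--Tate motive $M$ has
a canonical finite filtration
\[
\ldots \longto \Fil^{p+1} M \longto \Fil^p M \longto \ldots \longto M \; ,
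\]
characterized by the fact that the cone of $\Fil^{p+1} M \to \Fil^p M$ is of the
form
\[
s_p M = \bigoplus_{q \in \BZ} H_{p,q}(M)(p)[p+q] \; ,
\]
with Artin motives $H_{p,q}(M)$. The \emph{slices} $s_p$ are exact functors, so
that $H_{p,\ast}$ is homological. Note that \emph{the summand of index $(p,q)$ is
pure of weight $q-p$}. The characterization also shows that for $k \subset \BC$,
the vector space underlying $H_{p,q}(M)$ is $H_{p,q}(M_\BC)$.

A morphism of varieties $\psi: T' \to T$ between tori over $\BC$ is a translate
of a homomorphism. It thus induces a linear map $\psi_*: N' \to N$ of the
lattices of cocharacters.

\begin{Lem} \label{Torus}
We have $H_{p,0}(\Mgm(T)) = \Ex^p N_F$, and $H_{p,q}(\Mgm(T)) = 0$ for $q \ne 0$.
The map induced by $\psi$ on $H_{p,0}$ is $\Ex^p \psi_*$.
\end{Lem}

\begin{proof}
Since $\Mgm(\Gm) = F \oplus F(1)[1]$, the symbols
$\{\chi_1,\ldots,\chi_p\}: \Mgm(T) \to F(p)[p]$ of characters $\chi_i$ give an
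isomorphism $\Mgm(T) \cong \bigoplus_p \Ex^p N_F\,(p)[p]$. Each $\psi^*\chi_i$ is
a constant times a character. A symbol containing a constant factors through
$F(p-1)[p-1]$, and hence is zero on the $p$-th slice.
\end{proof}

For a cone $\sigma$ of a fan $\Sigma$ in $N_\BR$, write
$T_\sigma \subset T_\Sigma$ for the torus embeddings, $O_\sigma$ for the closed
orbit of $T_\sigma$, and $\bO_\sigma$ for its closure in $T_\Sigma$. Put
$Z_\sigma := T_\sigma - T$ and $Z_\Sigma := T_\Sigma - T$. Let $\Sigma^*$ be the
set of non-zero cones, ordered by inclusion.

\begin{Def} \label{Cusp}
(a)~A \emph{toric cusp} consists of a torus $T$ over $\BC$, a group $\Gamma$
acting on the variety $T$, and a smooth $\Gamma$-stable fan $\Sigma$ in $N_\BR$,
finite modulo $\Gamma$, such that:
\begin{enumerate}
\item[(i)] the set $C := |\Sigma| - \{0\}$ is non-empty, open and convex, and
$\Sigma$ is locally finite on $C$;
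\item[(ii)] $\sigma \cap \gamma\sigma = \{0\}$ for all $\sigma \in \Sigma$ and
all $\gamma \ne 1$ in $\Gamma$.
\end{enumerate}
(b)~Let $\bX$ be a smooth projective compactification of $X$ over $\BC$, with
reduced boundary $Z$. We say that $\bX$ \emph{has toric cusps} if for each
connected component of $Z$ we are given a toric cusp, and a $\Gamma$-invariant
local biholomorphism $\pi$ from a $\Gamma$-stable analytic neighbourhood of
$Z_\Sigma$ in $T_\Sigma$ to $\bX$. We require that $\pi^{-1}(Z) = Z_\Sigma$, and
that $\pi$ identify $\Gamma \backslash Z_\Sigma$ with the component in question.
\\[0.1cm]
(c)~A \emph{morphism} of such compactifications is a morphism
$\varphi: \bX' \to \bX$ with $\varphi^{-1}(Z) = Z'$, together with, for each cusp
of $\bX'$, a homomorphism $\Gamma' \to \Gamma$ and an equivariant morphism of
varieties $\psi: T' \to T$ to a cusp of $\bX$. We require that $\psi_*$ map $C'$
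into $C$ and each cone of $\Sigma'$ into a cone of $\Sigma$, and that
$\pi\psi = \varphi\pi'$ near $Z_{\Sigma'}$.
\end{Def}

\begin{Thm} \label{Formula}
Assume that $\bX$ has toric cusps. Then $\dMgm(X)$ is a Tate motive, and there
are isomorphisms
\[
H_{p,q} \bigl( \dMgm(X) \bigr) \cong
\bigoplus_{\text{\rm cusps}} H_q \bigl( \Gamma , \Ex^p N_F \bigr) \; ,
\]
natural with respect to the morphisms of Definition~\ref{Cusp}~(c).
\end{Thm}

The proof uses a local version of the boundary motive. Consider pairs $(V,Z)$,
with $V$ separated and of finite type over $k$ and $Z \subset V$ closed and
reduced. Morphisms of pairs are required to satisfy $f^{-1}(Z) = Z'$ as sets. Put
\[
Q(V,Z) := \Ztr(V) \big/ \bigl( \Ztr(Z) \oplus \Ztr(V-Z) \bigr) \; ,
\]
and let $P(V,Z)$ be the motive of $Q(V,Z)[-1]$. By construction, there are
natural exact triangles
\begin{align}
P(V,Z) & \stackrel{\delta}{\longto} \Mgm(V-Z) \longto \Mgm(V)/\Mgm(Z)
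\longto P(V,Z)[1] \; , \label{T1} \\
P(V,Z) & \longto \Mgm(Z) \longto \Mgm(V)/\Mgm(V-Z)
\longto P(V,Z)[1] \; , \label{T2}
\end{align}
where the third terms are the motives of the quotient sheaves.

Let $Y$ be the Henselization of a smooth variety at a point. The stalk
$\Ztr(V)(Y)$ is free on the integral closed subschemes $c \subset Y \times V$
which are finite and surjective over $Y$. Any such $c$ is local and Henselian.
Therefore:
\begin{equation} \label{Stalk}
\parbox{0.85\textwidth}{the stalk $Q(V,Z)(Y)$ is free on those $c$ whose closed
point lies over $Z$, and whose generic point does not.}
\end{equation}

\begin{Lem} \label{Local}
(a)~For proper $V$, there is a natural isomorphism $P(V,Z) \cong \dMgm(V-Z)$.
\\[0.1cm]
(b)~An \'etale morphism $(V',Z') \to (V,Z)$ which restricts to an isomorphism
$Z' \cong Z$ induces an isomorphism $Q(V',Z') \cong Q(V,Z)$. \\[0.1cm]
(c)~For a smooth cone $\sigma \ne \{0\}$, the morphism
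$\delta: P(T_\sigma,Z_\sigma) \to \Mgm(T)$ is an isomorphism. \\[0.1cm]
(d)~Let $f: V - Z \to T$ and $u: V \to T$ be morphisms to a split torus, with
$u|_Z = 1$. Then $\Mgm(uf) \circ \delta = \Mgm(f) \circ \delta$.
\end{Lem}

\begin{proof}
(a)~By localization \cite[Prop.~4.1.5]{V}, the map
$\Ztr(V)/\Ztr(Z) \to \Ztr^c(V-Z)$ is an isomorphism on motives. Divide both sides
by $\Ztr(V-Z)$ (cf.\ \cite[Prop.~2.4]{W1}).

(b)~A Henselian $c$ whose closed point lies over $Z$ lifts uniquely to $V'$. So
the bases in \eqref{Stalk} correspond to each other.

(c)~Write $T_\sigma = \BA^a \times \Gm^{d-a}$. Scaling the factor $\BA^a$
retracts both $T_\sigma$ and $Z_\sigma$ onto $O_\sigma$. Hence the third term of
\eqref{T1} is zero.

(d)~Write $T = \Gm^d$, and let $W \subset V \times \BA^1$ be the open set on
which all coordinates of $h := 1 - t + tu$ are invertible. It contains
$Z \times \BA^1$ and $V \times \{0,1\}$. By (b) and homotopy invariance, the
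projection induces an isomorphism $P(W,Z \times \BA^1) \cong P(V,Z)$. Its
sections $t=0$ and $t=1$ therefore have the same effect on $P$. Now compose with
$\Mgm(hf) \circ \delta$.
\end{proof}

Return to the situation of Theorem~\ref{Formula}, and fix a cusp and a cone
$\sigma \in \Sigma^*$. By (i), the orbit closure $\bO_\sigma$ is a complete toric
variety. By (ii), the map $\pi$ is injective on $\bO_\sigma$ and on $Z_\sigma$.
By GAGA, it is algebraic on each irreducible component of $Z_\Sigma$. So $Z$ is a
divisor with simple normal crossings, and $\pi$ identifies $Z_\sigma$ with a
Zariski open subset of $Z$.

Put $Q_\sigma := Q(V,\pi Z_\sigma)$ and $P_\sigma := P(V,\pi Z_\sigma)$, for any
Zariski open $V \subset \bX$ with $V \cap Z = \pi Z_\sigma$. By \eqref{Stalk},
$Q_\sigma$ is a subsheaf of $Q(\bX,Z)$, and depends only on the $\Gamma$-orbit of
$\sigma$.

\begin{Prop} \label{Chart}
There are isomorphisms $\kappa_\sigma: P_\sigma \to \Mgm(T)$, for
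$\sigma \in \Sigma^*$, such that
\[
\kappa_\sigma \circ P(\varphi) = \Mgm(\psi) \circ \kappa_{\sigma'}
\]
whenever $(\varphi,\psi)$ is a morphism and $\psi_*\sigma' \subset \sigma$. This
applies in particular to $\varphi = {\rm id}$ and $\psi \in \Gamma$.
\end{Prop}

\begin{proof}
By a \emph{chart} at $\sigma$ we mean an open set $V$ as above and a morphism
$f: V - Z \to T$, such that $x \mapsto f(\pi x)/x$ extends holomorphically across
$Z_\sigma$, with value $1$ there. Given a chart, put
$\kappa_\sigma := \Mgm(f) \circ \delta$.

Let $f$ and $f'$ be charts at $\sigma$ and $\sigma'$. Both $f\varphi\pi'$ and
$\psi f' \pi'$ differ from $\psi$ by a factor which is holomorphic and equal to
$1$ along $Z_{\sigma'}$. So the rational map $(f\varphi)/(\psi f')$ is
holomorphic, hence regular, along $\pi' Z_{\sigma'}$, with value $1$.
Lemma~\ref{Local}~(d) gives the asserted formula. It also shows that
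$\kappa_\sigma$ does not depend on the chart. It remains to find one chart for
which $\kappa_\sigma$ is invertible.

First, $V$ can be chosen affine. Let $\CL$ be an ample line bundle on $\bX$. On
each toric variety $\bO_\tau$, the torus eigensections of $\CL$ correspond up to
scalars to the lattice points of a polytope. Restriction to a smaller orbit
closure keeps those on the corresponding face, and kills the others. After
replacing $\CL$ by a power, choose an eigensection on $\bO_\sigma$ belonging to
an interior point. For $\{0\} \ne \tau \subset \sigma$, it extends to a unique
eigensection $s_\tau$ on $\bO_\tau$, which is non-zero precisely on
$\bO_\tau \cap Z_\sigma$. Take $s_\rho$ on $\pi\bO_\rho$ for the rays $\rho$ of
$\sigma$, and zero on the other components of $Z$. These sections agree on
intersections: they restrict to $s_\tau$ on $\pi\bO_\tau$ for
$\tau \subset \sigma$, and to zero on all other closed strata. They thus glue to
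a section of $\CL|_Z$ with non-vanishing locus $\pi Z_\sigma$. By Serre
vanishing, some power of it extends to $\bX$. Let $V$ be the non-vanishing locus
of the extension.

Let $t_1,\ldots,t_d$ be the coordinates of $T_\sigma = \BA^a \times \Gm^{d-a}$.
For $i \le a$, let $D_i$ be the component of $Z$ corresponding to $t_i = 0$; for
$i > a$, put $D_i := 0$. Along $Z_\sigma$, the function $t_i$ is an analytic
generator of $\pi^*\CO(-D_i)$. Its restriction to $Z_\sigma$ is an algebraic
section of that bundle, because it is meromorphic on each of the compact
varieties $\bO_\rho$. Since $V$ is affine, this section lifts to some
$f_i \in H^0(V,\CO(-D_i))$. Near $Z_\sigma$, we then have
\[
f_i \circ \pi = t_i \, (1 + t_1 \cdots t_a \, h_i) \; ,
\]
with holomorphic functions $h_i$. For $f := (f_1,\ldots,f_d)$, the map $f\pi$ is
therefore the identity on $Z_\sigma$, and its Jacobian determinant equals $1$
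there. After shrinking $V$ around $\pi Z_\sigma$, we get an \'etale morphism of
pairs $f: (V,\pi Z_\sigma) \to (T_\sigma,Z_\sigma)$. It defines a chart, and
$\kappa_\sigma$ is invertible by Lemma~\ref{Local}~(b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Formula}]
By \eqref{Stalk}, the sheaf $Q(\bX,Z)$ is a direct sum over the cusps, and we
omit this sum from the notation. Let $R_\bullet$ be the chain complex of the
ordered set $\Sigma^*$: the group $R_n$ is free on the chains
$\sigma_0 \subsetneq \ldots \subsetneq \sigma_n$. These are the simplices of a
triangulation of the contractible space $C/\BR_{>0}$, and by (ii), $\Gamma$
permutes them freely. So $R_\bullet$ is a free resolution of the
$\BZ\Gamma$-module $\BZ$. Put
\[
Q_n := \bigoplus_{(\sigma_0 \subsetneq \ldots \subsetneq \sigma_n) \bmod \Gamma}
Q_{\sigma_0} \; .
\]
The alternating sums of face maps, formed with the inclusions
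$Q_{\sigma_0} \subset Q_{\sigma_1}$, give a bounded complex
\[
\ldots \longto Q_1 \longto Q_0 \longto Q(\bX,Z) \longto 0 \; .
\]
It is exact. Indeed, each of its stalks is a direct sum of complexes indexed by
the cycles $c$ from \eqref{Stalk}. Suppose that the closed point of $c$ lies over
$\pi O_\tau$. Then $c$ belongs to $Q_{\sigma_0}$ if and only if some translate of
$\sigma_0$ contains $\tau$, and by (ii), this translate is unique. The summand of
index $c$ is thus the augmented chain complex of the ordered set
$\{ \sigma \supset \tau \}$. It is acyclic, since that set has a least element.

By Proposition~\ref{Chart}, the motive of $Q_n[-1]$ is a finite sum of copies of
$\Mgm(T)$. Hence $\dMgm(X) = P(\bX,Z)$ is a Tate motive. Apply the homological
functor $H_{p,\ast}$ to the resolution. By Lemma~\ref{Torus} and
Proposition~\ref{Chart}, the first page of the resulting spectral sequence is
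concentrated in the row of index zero, which is the complex
$R_\bullet \otimes_{\BZ\Gamma} \Ex^p N_F$. This proves the formula.

Given a morphism $(\varphi,\psi)$, send each $\sigma'$ to the smallest cone
containing $\psi_*\sigma'$. This defines compatible maps
$R'_\bullet \to R_\bullet$ and $Q'_\bullet \to Q_\bullet$, chains with a
repetition being sent to zero. The second lies over $Q(\varphi)$. By
Lemma~\ref{Torus} and Proposition~\ref{Chart}, the induced map on coefficients is
$\Ex^p\psi_*$. Naturality follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the main results}
\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of \cite[Sect.~3]{W}. Let $L$ be a totally real field of
degree $g$, and $I_L$ its set of real embeddings. Let
$G \subset \Res_{L/\BQ} \GL_{2,L}$ be the subgroup of elements whose determinant
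lies in $\mathbb{G}_{m,\BQ}$. We choose a neat open compact subgroup $K$ of
$G(\BA_f)$, a field $F \subset \BC$ containing $v(L)$ for all $v \in I_L$, and a
family $\ur = (r_v)_{v \in I_L}$ of integers $r_v \ge 0$, with sum $r$. We call
$\ur$ \emph{parallel} if all $r_v$ are equal.

Let $S$ be the Hilbert--Blumenthal variety of level $K$ over $\BQ$, let $A$ be the
universal Abelian scheme, and $A^r$ its $r$-th fibre power over $S$. An order
$\CO$ of $L$ acts on $A$. The relative Chow motive of $A$ has a functorial
decomposition $h(A/S) = \bigoplus_{j=0}^{2g} h_j(A/S)$, where multiplication by
$n$ acts on $h_j(A/S)$ as $n^j$ \cite[Thm.~3.1]{DM}. Over $F$, the motive
$h_1(A/S)$ is the sum of factors $h_1(A/S)_v$ on which $\CO$ acts through $v$.

\begin{Def}
Let $e_{\ur}$ be the idempotent which cuts out the factor
\[
\bigotimes_{v \in I_L} \Sym^{r_v} h_1(A/S)_v
\]
of $h(A^r/S)$. As usual, the symmetric powers are formed with the permutation
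action on the powers of $A$, twisted by the sign.
\end{Def}

Endomorphisms of $h(A^r/S)$ act on the triangle $(\ast)$ for $A^r$, the graph of
an isogeny acting by push-forward \cite[Thm.~2.2, Cor.~2.12]{W5}. This is how the
$e_{\ur}$-parts of its terms are defined. The results to be proved are the
following.

\begin{Thm}[{\cite[Thm.~3.5]{W}}] \label{Main1}
The object $\dMgm(A^r)$ of $DM_{gm}(\BQ)_\BQ$ is Dirichlet--Tate. The motive
$\dMgm(A^r)^{e_{\ur}}$ is without weights $-r,\ldots,r-1$. For $r \ge 1$, it is
thus without weights $-1$ and $0$.
\end{Thm}

\begin{Thm}[{\cite[Thm.~3.6]{W}}] \label{Main2}
If $\ur$ is not parallel, then $\dMgm(A^r)^{e_{\ur}} = 0$, and
$\Mgm(A^r)^{e_{\ur}} \to \Mcgm(A^r)^{e_{\ur}}$ is an isomorphism of effective
Chow motives.
\end{Thm}

In the parallel case, the proof exhibits the weight filtration. Its shape matches
the Hodge structure on boundary cohomology found in \cite[Sect.~4]{W}.

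\begin{Thm} \label{Main3}
Let $\ur$ be parallel, and let $n_\infty$ be the number of cusps of $S(\BC)$.
There is an exact triangle
\[
\bigoplus_{i=0}^{g-1} B'_i(r+g)[r+g+i] \longto \dMgm(A^r)^{e_{\ur}} \longto
\bigoplus_{i=0}^{g-1} B_i[r+i] \stackrel{+1}{\longto} \; ,
\]
where $B_i$ and $B'_i$ are Artin motives of rank $n_\infty \binom{g-1}{i}$.
\end{Thm}

Theorem~\ref{Main1} supplies the hypothesis of \cite[Thm.~4.3, Cor.~4.6]{W3},
which gives the interior motive.

\begin{Cor}
For $r \ge 1$, the weight zero parts of $\Mgm(A^r)^{e_{\ur}}$ and
$\Mcgm(A^r)^{e_{\ur}}$ are defined and canonically isomorphic. This Chow motive
is a direct factor of the motive of every smooth compactification of $A^r$.
\end{Cor}

For the action of the Hecke algebra and the applications to motivic cohomology,
we refer to \cite[Sect.~3]{W}. Their deduction from Theorems~\ref{Main1} and
\ref{Main2} is unchanged.

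%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}
\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin by describing the cusps. Over a connected component of $S(\BC)$, the
variety $A^r(\BC)$ is the quotient of $L_\BC^r \times \FH^g$ by
$\Lambda^r \rtimes \Delta$. Here, $\FH$ is the upper half plane,
$\Delta \subset \SL_2(L)$ is a neat arithmetic group, and $\Lambda \subset L^2$
is a lattice stable under $\Delta$ and $\CO$. Move a given cusp to infinity by an
element of $\SL_2(L)$. The elements $(a,b) \in \Lambda^r \subset L^r \oplus L^r$
and $\bigl(\begin{smallmatrix} u & n \\ 0 & u^{-1} \end{smallmatrix}\bigr) \in
\Delta$ generate its stabilizer. They act by
\[
(z,w) \longmapsto (z + a - bw , \, w) \qquad \text{and} \qquad
(z,w) \longmapsto (uz , \, u^2 w + un) \; .
\]
The entries $u$ form a subgroup $U$ of finite index in the units of $L$. By
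neatness, $U$ is torsion free and its elements have norm $1$. The entries $n$ with
$u=1$ form a lattice $\Fm \subset L$. Let $\Fa$ be the kernel and $\Fb$ the image
of the second projection $\Lambda \to L$.

The translations in the stabilizer form the lattice $N := \Fa^r \oplus \Fm$. The
quotient $\Gamma := \Fb^r \rtimes U$ of the stabilizer by $N$ acts on the torus
$T := N_\BC/N$. Its action on $N$ and its group law are given by
\begin{equation} \label{Action}
b \cdot (x,m) = (x - bm , m) \; , \quad
u \cdot (x,m) = (ux , u^2 m) \; , \quad
u \, b \, u^{-1} = u^{-1} b \; ,
\end{equation}
the right hand sides being computed in $L$. Put
\[
C := \{ (x,m) \in N_\BR \; , \; m \text{ is totally positive} \} \; .
\]
The action of $\Gamma$ on $C/\BR_{>0}$ is free and properly discontinuous. To see
this, use the coordinates $x/m \in L_\BR^r$ and $\log m \in \BR^g/\BR$: the group
$U$ translates the second by a lattice, while $\Fb^r$ fixes the second and
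translates the first by a lattice.

The monoid $\CE := M_r(\CO) \cap \GL_r(L)$ acts on $A^r$ by isogenies. An element
$\varphi \in \CE$ acts compatibly on $T$ by $\psi(z,w) = (\varphi z,w)$, and on
$\Gamma$ by $(b,u) \mapsto (\varphi b,u)$. Here is what we need from the theory
of toroidal compactifications.

\begin{Thm}[Pink] \label{Pink}
(a)~There is a smooth projective compactification $\bX$ of $A^r$ over $\BQ$ whose
boundary is stratified by split tori over Abelian number fields, and such that
$\bX_\BC$ has toric cusps. They are indexed by the cusps of $S(\BC)$, and $T$,
$\Gamma$ and $C$ are as above. \\[0.1cm]
(b)~For $\varphi \in \CE$, there is a compactification $\bX'$ of $A^r_\BC$ with
toric cusps, having the same $T$, $\Gamma$ and $C$, such that both the identity
and $\varphi$, with their actions on $T$ and $\Gamma$, extend to morphisms
$\bX' \to \bX_\BC$.
\end{Thm}

\begin{proof}
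We explain how to read this off from \cite{P}. The variety $A^r$ is a mixed
Shimura variety of neat level, with reflex field $\BQ$. Up to conjugation, each of
its proper rational boundary components has group $P_1 = N_\BQ \rtimes \Gm$ and
cone $C$. A complete admissible cone decomposition provides a $\Gamma$-stable fan
$\Sigma$ at each cusp, with support $C \cup \{0\}$ and finite modulo $\Gamma$. It
is locally finite on $C$ by proper discontinuity. The compactification is obtained
by gluing in the quotients by $\Gamma$ of neighbourhoods of $Z_\Sigma$ in
$T_\Sigma$ \cite[6.10--6.24]{P}.

The decomposition can be chosen smooth, with projective compactification
\cite[9.21]{P}. A barycentric subdivision keeps these properties and achieves
condition~(ii) of Definition~\ref{Cusp}. Indeed, the rays of a new cone are
barycentres of old cones of distinct dimensions, and $\Gamma$ acts freely on rays.

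The compactification and its stratification descend to $\BQ$ \cite[Thm.~12.4]{P}.
Since the level is neat and the connected centre of $G$ is $\Gm$, the boundary
strata are Shimura varieties for quotients of $P_1$ by subspaces of $N_\BQ$
\cite[Prop.~1.6]{W6}. By \cite[11.3, 11.4, Prop.~11.14]{P}, these are split tori
over Abelian number fields. This gives (a).

For (b), take the common refinement of $\Sigma$ and $\psi_*^{-1}\Sigma$. The
associated compactification is the normalized closure of the graph of $\varphi$ in
$\bX_\BC \times \bX_\BC$, and hence is projective. Pass to a smooth projective
refinement \cite[9.20]{P}. Condition~(ii) is inherited by refinements, and the two
maps extend by \cite[6.25]{P}.
\end{proof}

\begin{Cor} \label{DT}
The motive $\dMgm(A^r)$ is Dirichlet--Tate. The vector space underlying
$H_{p,q}(\dMgm(A^r))$ is $\CE$-equivariantly isomorphic to the sum over the cusps
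of $H_q(\Gamma,\Ex^p N_F)$.
\end{Cor}

\begin{proof}
Use Lemma~\ref{Local}~(a) and the triangle \eqref{T2} for $(\bX,Z)$, over $\BQ$
and with rational coefficients. By localization, $\Mgm(Z) = \Mcgm(Z)$ is a
successive extension of the motives with compact support of the strata. By the
Gysin triangle \cite[Prop.~3.5.4]{V}, the motive $\Mgm(\bX)/\Mgm(A^r)$ is a
successive extension of twists and shifts of the motives of the strata. All of
these are Dirichlet--Tate by Theorem~\ref{Pink}~(a).

The second claim is Theorem~\ref{Formula}. For equivariance, apply its naturality
to the two morphisms of Theorem~\ref{Pink}~(b).
\end{proof}

Put $E := L^2 \otimes_\BQ F$. It is the sum over $v \in I_L$ of the planes
$E_v := L^2 \otimes_{L,v} F$, with standard bases $x_v, y_v$.

\begin{Lem}[cf.\ {\cite[Lemma~3.4]{W}}] \label{Idem}
The idempotent $e_{\ur}$ is the image of an element $\varepsilon$ of the monoid
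algebra $F[\CE]$ which acts on $\Ex^*(E^r)$ as a projector onto
$\bigotimes_v \Sym^{r_v} E_v$.
\end{Lem}

\begin{proof}
Let $\alpha \in \CO$ be a non-zero generator of the field $L$. The expression
\[
\prod_{0 \le j \le 2g, \; j \ne 1} \frac{[2] - 2^j}{2 - 2^j} \; \cdot \;
\prod_{v' \ne v} \frac{[\alpha] - v'(\alpha)}{v(\alpha) - v'(\alpha)}
\]
projects $h(A/S)$ onto $h_1(A/S)_v$, and $\Ex^* E$ onto $E_v$. Apply it to $r_v$
of the $r$ factors, for each $v$. Then multiply by the average of $\sgn(s)[s]$
over $s \in \prod_v \FS_{r_v}$.
\end{proof}

By Corollary~\ref{DT}, the element $\varepsilon$ acts as an idempotent on the
group homology at each cusp. It remains to compute its image.

\begin{Prop} \label{Homology}
We have $\varepsilon H_q(\Gamma,\Ex^p N_F) = 0$, unless $\ur$ is parallel and
\[
(p,q) = (0,r+i) \quad \text{or} \quad (p,q) = (r+g,i) \; , \quad
\text{with } 0 \le i \le g-1 \; .
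\]
In these cases, its dimension is $\binom{g-1}{i}$.
\end{Prop}

\begin{proof}
The monoid $\CE$ acts on the Hochschild--Serre spectral sequence
\[
H_i \bigl( U , H_j ( \Fb^r , \Ex^p N_F ) \bigr) \Longrightarrow
H_{i+j} \bigl( \Gamma , \Ex^p N_F \bigr) \; .
\]
The lattice $\Fb^r$ acts unipotently on $\Ex^p N_F$. Its homology is therefore
computed, functorially, by the Koszul complex of the operators $\log b$. Indeed,
the relevant $\Tor$-groups are unchanged by completing $F[\Fb^r]$ at the
augmentation ideal, and the logarithm identifies this completion with that of
$\Sym \Fb^r_F$.

Identify $\Fa_F$ with the span of the $x_v$, and $\Fb_F$ with the span of the
$y_v$. Let $(m_v)$ be the standard basis of $\Fm_F = L \otimes_\BQ F$. The sum
over all $p$ of the Koszul complexes is
\[
\CK := \Ex^* \Fb_F^r \otimes \Ex^* N_F = \Ex^*(E^r) \otimes \Ex^* \Fm_F \; .
\]
Here, $j$ is the degree in the $y$'s, $p$ is the degree in the $x$'s and $m$'s, and
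$\CE$ acts through $\Ex^*(E^r)$. By \eqref{Action}, $\log b$ is the derivation
extending $(x,m) \mapsto (-bm,0)$. So, with the usual signs, the differential of
$\CK$ is $\sum_v \nu_v \otimes \partial/\partial m_v$. Here, $\nu_v$ is the
derivation which, in each of the $r$ copies of $E$, maps $y_v$ to $x_v$ and kills
the other basis vectors. By Lemma~\ref{Idem},
\[
\varepsilon \CK = \bigotimes_{v \in I_L}
\Bigl[ \, \Sym^{r_v} E_v \cdot m_v
\xrightarrow{\; x_v \, \partial/\partial y_v \;} \Sym^{r_v} E_v \, \Bigr] \; .
\]
The kernel of the arrow is spanned by $x_v^{r_v} m_v$, and its cokernel by
$y_v^{r_v}$. Hence the homology of $\varepsilon\CK$ has the basis
\[
\omega_J := \prod_{v \in J} x_v^{r_v} m_v \cdot \prod_{v \notin J} y_v^{r_v} \; ,
\qquad J \subset I_L \; .
\]
By \eqref{Action}, a unit $u \in U$ multiplies $\omega_J$ by $\prod_v v(u)^{n_v}$,
where
\[
n_v = r_v + 2 > 0 \quad \text{for } v \in J \; , \qquad
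n_v = -r_v \le 0 \quad \text{for } v \notin J \; .
\]
The homology of $U \cong \BZ^{g-1}$ with coefficients in a non-trivial character
is zero. By Dirichlet's unit theorem, and since $U$ has norm $1$, our character is
trivial if and only if all $n_v$ are equal. This means that $\ur$ is parallel, and
that $J$ is either empty or all of $I_L$. The class $\omega_\emptyset$ has
$(p,j) = (0,r)$, and $\omega_{I_L}$ has $(p,j) = (r+g,0)$. For each $p$, the
$\varepsilon$-part of the spectral sequence thus has at most one non-zero row. We
conclude, since $H_i(U,F)$ has dimension $\binom{g-1}{i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
By Corollary~\ref{DT} and Proposition~\ref{Homology}, all slices of the
Artin--Tate motive $\dMgm(A^r)^{e_{\ur}}$ vanish. Hence so does the motive. By
$(\ast)$, the effective motives $\Mgm(A^r)^{e_{\ur}}$ and $\Mcgm(A^r)^{e_{\ur}}$
are isomorphic. The first is of weights $\le 0$, and the second of weights
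$\ge 0$. So both are effective Chow motives.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main1} and \ref{Main3}]
The Dirichlet--Tate property was shown in Corollary~\ref{DT}. By
Theorem~\ref{Main2}, only parallel $\ur$ needs to be considered. By
Corollary~\ref{DT} and Proposition~\ref{Homology}, the motive
$M := \dMgm(A^r)^{e_{\ur}}$ then has exactly two non-zero slices. Its filtration
reduces to an exact triangle
\[
s_{r+g} M \longto M \longto s_0 M \longto s_{r+g} M [1] \; ,
\]
whose terms are those described in Theorem~\ref{Main3}. For $0 \le i \le g-1$, the
$i$-th summand of $s_{r+g} M$ has weight $i - (r+g) \le -(r+1)$, and the $i$-th
summand of $s_0 M$ has weight $r + i \ge r$. So $M$ is without weights
$-r,\ldots,r-1$.
\end{proof}

\begin{thebibliography}{DDO}

\bibitem[AZ]{AZ}
J.~Ayoub, S.~Zucker, {\it Relative Artin motives and the reductive Borel--Serre
compactification of a locally symmetric variety}, Invent.\ Math.~{\bf 188} (2012),
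277--427.

\bibitem[Bo]{Bo}
M.V.~Bondarko, {\it Weight structures vs.\ $t$-structures; weight filtrations,
spectral sequences, and complexes (for motives and in general)}, J.~$K$-Theory~{\bf 6}
(2010), 387--504.

\bibitem[BL]{BL}
J.-L.~Brylinski, J.-P.~Labesse, {\it Cohomologie d'intersection et fonctions $L$ de
certaines vari\'et\'es de Shimura}, Ann.\ Sci.\ ENS~{\bf 17} (1984), 361--412.

\bibitem[BW]{BW}
J.I.~Burgos, J.~Wildeshaus, {\it Hodge modules on Shimura varieties and their higher
direct images in the Baily--Borel compactification}, Ann.\ Sci.\ ENS~{\bf 37} (2004),
363--413.

\bibitem[DDO]{DDO}
F.~D\'eglise, A.~Dubouloz, P.A.~{\O}stv{\ae}r, {\it Punctured tubular neighborhoods
and stable homotopy at infinity}, arXiv:2206.01564.

\bibitem[DM]{DM}
C.~Deninger, J.~Murre, {\it Motivic decomposition of abelian schemes and the Fourier
transform}, J.~reine angew.\ Math.~{\bf 422} (1991), 201--219.

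\bibitem[Ha]{Ha}
G.~Harder, {\it Eisenstein cohomology of arithmetic groups. The case $\GL_2$},
Invent.\ Math.~{\bf 89} (1987), 37--118.

\bibitem[L1]{L1}
M.~Levine, {\it Tate motives and the vanishing conjectures for algebraic $K$-theory},
in: Algebraic $K$-theory and algebraic topology, Kluwer (1993), 167--188.

\bibitem[L2]{L2}
M.~Levine, {\it Motivic tubular neighborhoods}, Doc.\ Math.~{\bf 12} (2007), 71--146.

\bibitem[P]{P}
R.~Pink, {\it Arithmetical compactification of mixed Shimura varieties}, Bonner
Math.\ Schriften~{\bf 209} (1990).

\bibitem[Sch]{Sch}
A.J.~Scholl, {\it Motives for modular forms}, Invent.\ Math.~{\bf 100} (1990),
419--430.

\bibitem[V]{V}
V.~Voevodsky, {\it Triangulated categories of motives over a field}, in: Cycles,
transfers, and motivic homology theories, Ann.\ of Math.\ Studies~{\bf 143} (2000),
188--238.

\bibitem[W]{W}
J.~Wildeshaus, {\it On the interior motive of certain Shimura varieties: the case of
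Hilbert--Blumenthal varieties}, Int.\ Math.\ Res.\ Not.\ (2012), 2321--2355;
arXiv:0906.4239.

\bibitem[W1]{W1}
J.~Wildeshaus, {\it The boundary motive: definition and basic properties}, Compos.\
Math.~{\bf 142} (2006), 631--656.

\bibitem[W2]{W2}
J.~Wildeshaus, {\it On the boundary motive of a Shimura variety}, Compos.\
Math.~{\bf 143} (2007), 959--985.

\bibitem[W3]{W3}
J.~Wildeshaus, {\it Chow motives without projectivity}, Compos.\ Math.~{\bf 145}
(2009), 1196--1226.

\bibitem[W4]{W4}
J.~Wildeshaus, {\it Notes on Artin--Tate motives}, in: Autour des motifs, Panoramas
et Synth\`eses, Soc.\ Math.\ France; arXiv:0811.4551.

\bibitem[W5]{W5}
J.~Wildeshaus, {\it Boundary motive, relative motives and extensions of motives}, in:
Autour des motifs, Panoramas et Synth\`eses, Soc.\ Math.\ France.

\bibitem[W6]{W6}
J.~Wildeshaus, {\it Mixed sheaves on Shimura varieties and their higher direct images
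in toroidal compactifications}, J.~Algebraic Geom.~{\bf 9} (2000), 323--353.

\bibitem[W7]{W7}
J.~Wildeshaus, {\it On the interior motive of certain Shimura varieties: the case of
Picard surfaces}, Manuscripta Math.~{\bf 148} (2015), 351--377.

\end{thebibliography}

\end{document}
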